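\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\IP}{\{\mathbf I-\mathbf P\}}

\begin{document}
\title[The Boltzmann equation with large periodic forces]{Time-periodic solutions of the Boltzmann equation in $\R^3$ driven by large external forces}
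\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-periodic solutions of the hard-sphere Boltzmann equation in $\R^3$ were recently constructed by Duan and Ni for small external forces. We construct asymptotically stable time-periodic solutions for compactly supported forces of arbitrary size. For an open and dense set of smooth time-periodic forces, the period not being fixed in advance, such a solution exists whenever the density at infinity is low enough. This set contains every force parallel to a fixed plane, and the solutions are in general far from all local Maxwellians. At any given density, we treat large rapidly oscillating forces, for which we justify the ponderomotive potential, and large slowly varying potentials. We also show that finitely many time harmonics of the force can be prescribed at will. The proof rests on a uniform linear estimate, derived from a Liouville theorem, and on a random construction which removes most trapped orbits.
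\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

A hard-sphere gas which fills $\R^3$ and is acted on by a prescribed force $E=E(t,x)$ is governed by
\begin{align}\label{B}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F).
\end{align}
Here $F(t,x,v)\geq0$ is the density of particles in phase space, and
\begin{align*}
Q(F,G)(v)=\int_{\R^3}\!\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\big(F(v')G(v_*')-F(v)G(v_*)\big)\dd\omega\dd v_*,
\end{align*}
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. When $E$ has period $T$ in time, one asks whether the gas can respond periodically, passing the work of the force on to infinity. This is the problem
\begin{equation}\label{P}
F_T\ \text{solves \eqref{B} for }t\in\R,\qquad F_T(t+T)=F_T(t),\qquad F_T\to\rho_\infty M\ \text{ as }|x|\to\infty,
\end{equation}
where the density $\rho_\infty>0$ is given. The Knudsen number is proportional to $1/\rho_\infty$.

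The time-periodic theory began with small source terms, in the work of Ukai \cite{U} and Ukai--Yang \cite{UY}; see \cite{LLZZ} for soft potentials. For a small force, Duan, Ukai, Yang and Zhao \cite{DUYZ} solved \eqref{P} in dimensions at least five. Duan and Ni \cite{DN} reached dimension three, for forces small in $\dot B^{-3/2}_{2,\infty}\cap\dot H^N$ with $N\geq4$, by combining Serrin's method \cite{S} with the low-frequency spaces of Deguchi \cite{De}. Their result was extended to the Vlasov--Poisson--Boltzmann system in \cite{DNY}. In all these works the solution is close to a global Maxwellian.

Stability under a large force has been studied when the force is a static gradient, so that exact Maxwellian solutions are available. We refer to Kim \cite{Kim} and Wang--Wang \cite{WW} for the torus, Kim--Lee \cite{KL} for bounded domains, and He--Ji \cite{HJ} for the periodic Maxwellians of the harmonic potential. To our knowledge, no solution of \eqref{P} was known for a large force which does work on the gas. Our purpose is to construct such solutions.

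Fix $\gamma\in(0,1)$ once and for all, and put $\|f\|_k=\sup_v\jv^k\|f(\cdot,v)\|_{L^{3,\infty}\cap L^\infty}$. The space $L^{3,\infty}$ corresponds to decay like $1/|x|$.

\begin{defn}\label{def}
A non-negative $T$-periodic distributional solution $F_T$ of \eqref{B} is a \emph{stable solution} of \eqref{P} if there are $k\geq8$ and $\sigma,C>0$ with the following properties.
\begin{itemize}
\item $\sup_t\|F_T(t)-\rho_\infty M\|_k<\infty$.
\item If $F_0\geq0$ and $\sigma_0:=\|\jx^4\jv^k(F_0-F_T(0))\|_{L^\infty}\leq\sigma$, then \eqref{B} has a global solution $F\geq0$ with $F(0)=F_0$ and
\[
\|F(t)-F_T(t)\|_k\leq C\sigma_0(1+t)^{-\gamma},\qquad t\geq0.
\]
\end{itemize}
\end{defn}

Let $\CF_R$ be the set of smooth forces which are periodic in time, with any period, and vanish for $x$ outside a compact subset of the open ball $B_R$. There is no restriction on their size. Our first result says that a generic force sustains a periodic state in a rarefied gas.

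\begin{thm}\label{T1}
For every $R>0$ there is a set $\mathcal G_R\subset\CF_R$, open for the uniform norm and dense for the norm of $C^n(\R\times\R^3)$ for every $n$, with the following property. If $E\in\mathcal G_R$ has period $T$, then there is $\eps_0>0$ such that \eqref{P} has a stable solution for every $\rho_\infty\in(0,\eps_0]$.
\end{thm}

The set $\mathcal G_R$ is defined by Newton's equation. Let $\Gamma_E(t,x)$ be the set of velocities $v$ for which the solution of
\begin{align}\label{N}
\dot X=V,\qquad \dot V=E(s,X),\qquad (X,V)(t)=(x,v)
\end{align}
stays bounded as $s\to-\infty$. For any other $v$, the velocity $V(s)$ equals a constant $V_-(t,x,v)$ in the distant past. We measure trapping by
\[
\mu(E)=\sup_{t,x}|\Gamma_E(t,x)|.
\]

\begin{thm}\label{T2}
For all $K,R>0$ there is $\mu_0(K,R)>0$ such that the following holds. Let $E\in\CF_R$ have period $T$, with $|E|\leq K$ and $\mu(E)<\mu_0$. Then \eqref{P} has a stable solution $F_T$ for all sufficiently small $\rho_\infty$. It is stationary if $E$ is independent of time. If $\mu(E)=0$, then
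\begin{align}\label{free}
\rho_\infty^{-1}F_T\to M(V_-(t,x,v))\quad\text{in }L^1_{\rm loc}\quad\text{as }\rho_\infty\to0.
\end{align}
\end{thm}

\begin{rem}
If $E_3=0$, then $\Gamma_E(t,x)\subset\{v_3=0\}$, so $\mu(E)=0$. Thus Theorem \ref{T2} covers every force in $\CF_R$ parallel to a fixed plane. This includes the rotational fields $a(t,x)(-x_2,x_1,0)$ of any amplitude; a small field of this form is the model example in \cite{DN}.
\end{rem}

\begin{rem}
The limit in \eqref{free} is a local Maxwellian only if $E$ is a static gradient. Indeed, $\log(M(V_-)/M(v))$ is bounded by Lemma \ref{kin} below. If it is a polynomial in $v$, it is therefore a function $a(t,x)$, and then $\partial_ta+v\cdot\nabla a=E\cdot v$.
\end{rem}

We next keep the density fixed. The scaling \eqref{scale} below reduces any density to $\rho_\infty=1$. The following criterion bounds only space derivatives of $U$, so the term $\partial_tU$ in the force is unrestricted in size.

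\begin{thm}\label{T3}
For all $K,R>0$ there are $\delta_*,C>0$ and $k\geq8$ such that the following holds. Let
\begin{align}\label{Eform}
E=\partial_tU+U\cdot\nabla U-\nabla\phi+b,
\end{align}
where $U,\phi,b$ are smooth, $T$-periodic, supported in $|x|\leq R$, and bounded by $K$ in $L^\infty_tW^{3,\infty}_x$. If
\begin{align}\label{d2}
\delta:=\sup_t\|\partial_t\phi\|_{C^1}+\sup_{|t-s|\leq1}\Big(\Big\|\int_s^tU\dd t'\Big\|_{C^2}+\Big\|\int_s^tb\dd t'\Big\|_{C^1}\Big)\leq\delta_*,
\end{align}
then \eqref{P} with $\rho_\infty=1$ has a stable solution, and $\sup_t\|F_T-e^{-\phi}M(v-U)\|_k\leq C\delta$.
\end{thm}

\begin{cor}\label{C}
Let $\rho_\infty=1$. In {\rm(i)} and {\rm(ii)}, the functions $e,\psi,\varphi$ of $(s,x)$ are smooth, $1$-periodic in $s$, compactly supported in $x$ and of arbitrary size. A bar denotes the mean in $s$.
\begin{itemize}
\item[(i)] (Fast forces) Let $\bar e=-\nabla\phi_0$ with $\phi_0\in C_c^\infty$, let $\bar\psi=0$, and let
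\[
E=e(t/T,x)+T^{-1}\nabla\partial_s\psi(t/T,x).
\]
For all small $T$ there is a stable solution, and
\begin{align}\label{pond}
F_T=\exp\Big(-\phi_0-\tfrac12\overline{|\nabla\psi|^2}\Big)M\big(v-\nabla\psi(t/T,x)\big)+O(T).
\end{align}
\item[(ii)] (Slow forces) Let $E=-\nabla\varphi(t/T,x)$. For all large $T$ there is a stable solution, and $F_T=e^{-\varphi(t/T,x)}M+O(1/T)$.
\item[(iii)] (Prescribed harmonics) Let $E\in\CF_R$ have period $T$, and let $J\in\mathbb N$. There is a $T$-periodic $E'\in\CF_R$, with the same Fourier coefficients in time as $E$ up to order $J$, for which \eqref{P} has a stable solution.
\end{itemize}
\end{cor}

The term $\frac12\overline{|\nabla\psi|^2}$ is the ponderomotive potential of Kapitza and Gaponov--Miller, on which radio-frequency traps are based; see \cite[\S30]{LL} and \cite{GM}. Formula \eqref{pond} derives the corresponding Maxwell--Boltzmann law from the nonlinear Boltzmann equation, uniformly in time. Its Mach number and density contrast are arbitrary.

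\begin{rem}
We do not solve \eqref{P} for every force at every density; that problem remains open. The approximating forces in Theorem \ref{T1} have a period which is a multiple of the original one, and $\eps_0$ depends on $E$ and is not explicit. Uniqueness is proved only locally, in Proposition \ref{nl}. The small forces of \cite{DN} need not have compact support, so that result is not contained in ours.
\end{rem}

We now describe the proofs. The force cannot be treated as a perturbation of free transport, so we keep it in a transport operator $\CT$ and build an approximate solution $G$ of $\CT G=Q(G,G)$. The main task is to invert the linearization at $G$, uniformly in the small parameter. This operator has large time-dependent coefficients, no spectral gap and no evident dissipation.

We argue by contradiction. A sequence violating the estimate is compact near the support of the force. Its limit is a bounded solution, on $t<0$, of the equation linearized at a static equilibrium $e^{-\phi}M$. This limit need not be square integrable, but its time increments are, and this leads to a Liouville theorem. Away from the force we use a dyadic estimate of the type found in \cite{De,DN}.

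Several tools are classical. We use polynomial velocity weights through the splitting of Caflisch \cite{Ca} and Gualdani--Mischler--Mouhot \cite{GMM}. Compactness comes from iterating Duhamel's formula as in Vidav \cite{V} and Guo \cite{G}, with conjugate points handled as in Asano \cite{A} and Kim \cite{Kim}. Controlling large amplitudes by small velocity integrals is an idea of \cite{DHWY}. Perturbation from free molecular flow in a bounded vessel appears in \cite{Kuo}.

For Theorem \ref{T1} we must also deal with trapped orbits, which may fill open sets. Since the flow preserves volume, an arbitrarily weak control can steer any one orbit out of the trap, as in \cite{Lo}. Applying such controls at random makes the surviving volume exponentially small. A second random perturbation, and a count of $q$-tuples of survivors, then make $|\Gamma_E(t,x)|$ small for all $(t,x)$ at once. In Corollary \ref{C}(iii) a force is cancelled by the quadratic effect of a fast oscillation, a device familiar from the control of fluids \cite{AS}.

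Section 2 collects preliminary estimates, and Section 3 treats trapped velocities. The approximate solutions are built in Section 4, and the uniform linear estimate is proved in Section 5. The main results are deduced in Section 6.

\section{Preliminaries}

\subsection{Notations}
Constants $c,C>0$, and those implicit in $\lesssim$, may depend on $K,R,\gamma$ and on the velocity weight. Suprema in norms are essential suprema, and $|\cdot|_2$ is the norm of $L^2_v$. We write $Q(F,G)=Q^+(F,G)-\nu_GF$, where
\[
\nu_G(v)=2\pi\int|v-v_*|G(v_*)\dd v_*,\qquad \nu=\nu_M,\qquad \jv\leq\nu\lesssim\jv.
\]
For hard spheres in three dimensions, $Q^+$ is symmetric and has Carleman's form
\begin{align}\label{Car}
Q^+(f,g)(v)=2\int_{\R^3}\frac{f(v+y)}{|y|}\int_{z\perp y}g(v+z)\dd z\dd y.
\end{align}
We set
\[
\CK_Gf=2Q^+(f,G)-G\nu_f,\qquad \CL_G=\nu_G-\CK_G,\qquad \CK^+f=2Q^+(f,M)+M\nu_f,
\]
and drop the index when $G=M$. Note that $\CK^+M=3\nu M$.

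Let $\Pi$ be the projection onto ${\rm span}\{M,v_iM,|v|^2M\}$ which preserves the moments against $1,v,|v|^2$. Then $\Pi\CL=\CL\Pi=0$ and $\Pi[Q(f,g)+Q(g,f)]=0$. The symmetrized operators are $L=M^{-1/2}\CL M^{1/2}$ and $\mathbf P=M^{-1/2}\Pi M^{1/2}$. They satisfy $\langle Lh,h\rangle\geq c|\nu^{1/2}\IP h|_2^2$.

\subsection{Estimates of the collision operator}

\begin{lem}\label{coll}
Let $k\geq8$ and $N\geq1$.
\begin{itemize}
\item[(a)] If $|f|,|g|\leq\jv^{-k}$, then $|Q^+(f,g)|+|\nu_gf|\lesssim\jv^{1-k}$.
\item[(b)] If $|f|\leq A\jv^{-k}$, then $\CK^+|f|\lesssim(A\|f\|_{L^1_v})^{1/2}$. For fixed $A$, the functions $\CK f$ are locally equicontinuous.
\item[(c)] As $|v|\to\infty$, the ratio $m\,\CK^+(m^{-1})/\nu$ tends to $4/(k-2)$ for $m=(N^2+|v|^2)^{k/2}$. It tends to $0$ for $m=m_g:=\jv^4M^{-1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) One of $|v'|,|v_*'|$ is at least $|v|/\sqrt2$, and by symmetry we may assume that it is the second. The inner integral in \eqref{Car} is then $O(\jv^{2-k})$, and $\int\langle v+y\rangle^{-k}|y|^{-1}\dd y\lesssim\jv^{-1}$. The loss term is immediate.

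(b) By \eqref{Car}, the kernel of $\CK^+$ is at most $C(|v-v'|^{-1}+\langle v'\rangle)$, and the Cauchy--Schwarz inequality gives the bound. The kernel of $\CK$ is continuous in $v$ with values in $L^1(\langle v'\rangle^{-k}\dd v')$, which gives equicontinuity.

(c) In polar coordinates, with $r=|y|$ and $p=v\cdot y/|y|$,
\[
Q^+(m^{-1},M)=\frac{2\sqrt{2\pi}}{|v|}\int_{-|v|}^{|v|}e^{-p^2/2}\int_0^\infty(N^2+|v|^2+2rp+r^2)^{-k/2}r\dd r\dd p.
\]
The range $|p|>|v|/2$ is exponentially small. On the rest we put $r=|v|r'$ and use dominated convergence. This gives $|v|^{k-1}Q^+(m^{-1},M)\to4\pi/(k-2)$, while $\nu/|v|\to2\pi$. For $m_g$ we use Grad's bound $m_g\CK^+(m_g^{-1})\lesssim1$; see \cite[Chapter 3]{Gl}.
\end{proof}

\subsection{Function spaces}
Let $A_0=\{|\xi|>\frac12\}$ and $A_j=\{2^{-j-1}<|\xi|\leq2^{-j}\}$ for $j\geq1$. For $u\in L^\infty(\R^3_x)$ with $\hat u\in L^1_{\rm loc}$, put
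\[
|u|_{(j)}=\|\hat u\|_{L^2(A_j)},\qquad \|u\|_{Z_\pm}=\|u\|_{L^\infty}+\sup_{j\geq0}2^{\mp j/2}|u|_{(j)}.
\]
At low frequencies these are the norms of $\dot B^{\pm1/2}_{2,\infty}$. Split $u=u_{\leq\rho}+u_{>\rho}$ at the frequency $\rho\leq1$. Summing over the annuli gives
\begin{align}\label{split}
\rho^{-1}\|u_{\leq\rho}\|_{L^\infty}+\rho^{1/2}\|u_{>\rho}\|_{L^2}\lesssim\sup_j2^{-j/2}|u|_{(j)}.
\end{align}
By Chebyshev's inequality, $Z_+\subset L^{3,\infty}\cap L^\infty$. Closed balls of $Z_+$ are weak-$*$ closed in $L^\infty$, since their Fourier transforms are equi-integrable near $0$. Moreover,
\begin{align}\label{prod}
\|uu'\|_{Z_-}\lesssim\|u\|_{Z_+}\|u'\|_{Z_+}.
\end{align}
To see this, take factors of unit norm and split them at $\rho=2^{-j-2}$. The product of the low parts has no frequency in $A_j$. The mixed products are $O(\rho^{1/2})$ in $L^2$. The product of the high parts is $O(\rho^{-1})$ in $L^1$, and so contributes $O(\rho^{1/2})$ if $j\geq1$. If $j=0$, it is bounded in $L^2$.

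For $\beta\in\{0,\gamma\}$, let $w(t)=(1+t_+)^\beta$ and define
\begin{gather*}
\|f\|_{\CX_\beta}=\sup_{t,v}w\jv^k\|f\|_{Z_+},\qquad
\|g\|_{\CY_\beta}=\sup_{t,v}w\jv^{k-1}\|g\|_{Z_-},\\
\|f\|_{\CN_\beta}=\sup_{t,x,v}w\jx^4\jv^k|f|,\qquad [f]_j=\sup_{t,v}w\jv^k|f|_{(j)}.
\end{gather*}
When $\beta=\gamma$, the elements of these spaces are required to vanish for $t<0$. We have $[f]_j\lesssim2^{-3j/2}\|f\|_{\CN_\beta}$. By \eqref{prod}, Minkowski's inequality and Lemma \ref{coll}(a),
\begin{align}\label{bil}
\|Q(f,g)\|_{\CY_\beta}+\|Q(g,f)\|_{\CY_\beta}\lesssim\|f\|_{\CX_0}\|g\|_{\CX_\beta}.
\end{align}

\subsection{Semi-group estimates and velocity averaging}
We quote two known results. Let $B(\xi)=-iv\cdot\xi-L$.

\begin{prop}[\cite{EP,UY}]\label{semi}
For $t\geq0$, one has $|e^{tB(\xi)}h|_2\lesssim e^{-c\min\{1,|\xi|^2\}t}|h|_2$. If $\mathbf Ph=0$ and $|\xi|\leq1$, then $|e^{tB(\xi)}h|_2\lesssim(|\xi|e^{-c|\xi|^2t}+e^{-ct})|h|_2$.
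\end{prop}

\begin{prop}[\cite{DL}]\label{avg}
Let $\Omega\subset\R_t\times\R^3_x$ be open. Suppose that $u_n,p_n,q_n$ are bounded in $L^2_{\rm loc}(\Omega\times\R^3)$ and that $(\partial_t+v\cdot\nabla_x)u_n=p_n+\nabla_v\cdot q_n$. Then $\int u_n\zeta\dd v$ is precompact in $L^2_{\rm loc}(\Omega)$ for each $\zeta\in C_c^\infty(\R^3_v)$.
\end{prop}

\section{Trapped velocities of a generic force}

\begin{lem}\label{kin}
Let $E\in\CF_R$ and $|E|\leq K$.
\begin{itemize}
\item[(a)] Along any orbit of \eqref{N}, the oscillation of $|V|^2$ is at most $20KR$. On an orbit which is bounded in the past or in the future, $|V|^2\leq8KR$.
\item[(b)] If $E_n\in\CF_R$ and $E_n\to E$ uniformly, then $\limsup\mu(E_n)\leq\mu(E)$.
\item[(c)] Let $\tau_\eps(t,x,v)=\min\{1,\eps|\{s<t:|X(s)|\leq\eps^{-1/2}\}|\}$. Then
\[
\limsup_{\eps\to0}\ \sup_{t,x}\int\tau_\eps(t,x,v)\jv^{-4}\dd v\leq\mu(E).
\]
\end{itemize}
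\end{lem}

\begin{proof}
(a) Suppose that $|X(s_0)|\leq R$ and $a:=|V(s_0)|>\sqrt{8KR}$. For $|s-s_0|\leq4R/a$ we have $|V(s)-V(s_0)|\leq4KR/a<a/2$. Within this time the orbit leaves $\overline B_R$ in both directions, and it then continues on straight lines. Hence it is unbounded in both directions, and $||V|^2-a^2|\leq10KR$. Any other orbit either misses the ball or satisfies $|V|^2\leq8KR$ at all times.

(b), (c) Take any sequence $(t_n,x_n)$, and take $E_n=E$ in (c). Translating by periods of $E$ and passing to a subsequence, we may assume that $t_n\to t$, and that either $x_n\to x$, or $|x_n|\to\infty$ with $x_n/|x_n|$ convergent. Put $\Gamma=\Gamma_E(t,x)$ in the first case and $\Gamma=\emptyset$ in the second.

For almost every $v\notin\Gamma$ there is $C_v$ with the following property: for large $n$, the $E_n$-orbit through $(t_n,x_n,v)$ is a straight line of speed at least $1/C_v$ for $s\leq t_n-C_v$. In the first case this follows from continuous dependence, because the condition $|X|>R$, $X\cdot V<0$ is open. In the second case the orbit misses the ball. Thus $v\notin\Gamma_{E_n}(t_n,x_n)$, and in (c) we have $\tau_\eps(t_n,x_n,v)=O(\sqrt\eps)$. Dominated convergence and (a) finish the proof.
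\end{proof}

\begin{prop}\label{dense}
Let $E\in\CF_R$ have period $T$, and let $\kappa,\eta>0$ and $n\geq1$. There is $E'\in\CF_R$, whose period is a multiple of $T$, with $\|E'-E\|_{C^n}\leq\eta$ and $\mu(E')\leq\kappa$.
\end{prop}

\begin{proof}
We reverse time, so that $\Gamma(t,x)$ refers to orbits bounded in the future. Constants in this proof may depend on all the data, but not on the integer $N$ of Step 4.

\emph{Step 1. A repulsive collar.} Choose $R_0<R_1<R_2<R_3<R$ with $E$ supported in $B_{R_0}$. Let $E^0=E+\eta_0\psi(x)x$, where $\psi\in C_c^\infty(B_R)$ is radial, non-negative and equal to $1$ on $B_{R_3}$, and where $\|E^0-E\|_{C^n}\leq\eta/2$. We consider only forces $E^0+P$, with $P$ supported in $|x|\leq R_3$ and
\[
\|P\|_{C^n}\leq\eta_1:=\tfrac12\min\{\eta,\eta_0R_0\}.
\]
By Lemma \ref{kin}(a), their bounded orbits have speed at most some $V_1$. Hence $|\Gamma(t,x)|\leq\kappa$ when $|x|$ exceeds some $R_4$, since a bounded orbit with $v\neq0$ must aim at $B_R$.

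The function $y=|X|^2$ satisfies $\ddot y\geq2|V|^2$ for $|X|\geq R_0$, and $\ddot y\geq\eta_0R_0^2$ for $R_0\leq|X|\leq R_3$. On a bounded orbit we therefore have $\dot y\leq0$ whenever $|X|>R_0$. In particular, such an orbit stays in $\overline B_{R_0}$ once it is there.

Let $|x|\leq R_4$. If $|x|>R_3$, discard the velocities with $|v|\leq V_1$ and $|x\times v|\leq\kappa'$, where $\kappa'$ is so small that they have measure at most $\kappa/2$. Since $X\times V$ is conserved for $|X|\geq R_3$, the remaining bounded orbits satisfy $\ddot y\geq c$ until they reach $\overline B_{R_0}$. Thus there is $T_0$, independent of $P,t,x$, such that
\begin{equation}\label{entry}
\begin{gathered}
\text{for all $v\in\Gamma(t,x)$ outside a set of measure $\kappa/2$,}\\
|X(s)|\leq R_0\ \text{ and }\ |V(s)|\leq V_1\ \text{ for }s\geq t+T_0.
\end{gathered}
\end{equation}

\emph{Step 2. Escape by weak controls.} Let $D=\{|x|\leq R_1,\ |v|\leq V_1+1\}$. We claim that each $z\in D$, taken at time $0$, can be driven out of $D$ by some $P$ compactly supported in $t>0$, with $\|P\|_{C^n}\leq\eta_1/2$.

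Let $\Phi$ be the period map of $E^0$. Take an $E^0$-orbit $X$ which starts at $z'$ and stays in $D$ on $[0,T]$, and let $X'$ be the $E^0$-orbit which ends at $\Phi(z')+z''$. Let $\vartheta(t)$ rise smoothly from $0$ to $1$ in the middle third of $[0,T]$, and put $Y=X+\vartheta(X'-X)$. Choose $\zeta\in C_c^\infty(B_{R_3})$ equal to $1$ on $B_{R_2}$. For small $z''$, the curve $Y$ is an orbit for the perturbation $\zeta(x)(\ddot Y-E^0(t,Y))$. This perturbation is supported in the middle third and has $C^n$ norm $O(|z''|)$. So all $z''$ in a fixed ball $\mathsf B\subset\R^6$ are allowed.

If the claim failed for $z$, the sets $O_0=\{z\}$ and $O_{l+1}=\Phi(O_l)+\mathsf B$ would all be reachable and contained in $D$. But $\Phi$ preserves volume, so $|O_{l+1}|\geq|O_l|+|\mathsf B|$ by the Brunn--Minkowski inequality. This contradiction proves the claim.

Leaving $D$ is an open condition. By compactness there are a multiple $T_1\geq T_0$ of $T$ and controls $P_1,\dots,P_J$, with $J\geq2$, supported in $0<t<T_1$, such that each $z\in D$ leaves $D$ during $[0,T_1]$ under at least one $P_j$. This remains true under a sufficiently small further perturbation.

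\emph{Step 3. Moving $q$ orbits independently.} Define $c_0$ by $e^{-2c_0}=1-1/J$. Choose $\lambda$ so that the flows of all our forces over times at most $T_1$, forward or backward, are $e^\lambda$-Lipschitz. Fix an integer $q>4\lambda/c_0$, and fix $\sigma>0$ with $q|B_\sigma|\leq\kappa/4$. Call a $q$-tuple in $D$ \emph{separated} if its mutual distances are at least $\sigma e^{-2\lambda}$. Let $\Sigma_j$ be the compact set of separated tuples whose orbits under $E^0+P_j$ stay in $|x|\leq R_2$ on $[0,T_1]$.

Two distinct orbits occupy the same position only at isolated times. So for a tuple in $\Sigma_j$ there is a time interval on which all $q$ positions $X_i$ are distinct. A further perturbation $\theta$, supported in this interval, can take arbitrary values $\theta_i(t)$ along these curves. The variational equations
\[
\ddot Y_i=\nabla(E^0+P_j)(t,X_i)Y_i+\theta_i
\]
can then be steered from zero data to any final data, by cutting off a homogeneous solution. Thus the map from $\theta$ to the $q$ final points in phase space has a surjective differential at $\theta=0$. By compactness, a single finite-dimensional space of perturbations supported in $(0,T_1)\times B_{R_3}$ gives surjectivity for all $j$ and all tuples in $\Sigma_j$.

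Let $\theta$ be uniformly distributed in a sufficiently small ball of this space. The map above is then uniformly a submersion, so the law of the final points has a uniformly bounded density. Also, a separated tuple whose perturbed orbits stay in $D$ belongs to $\Sigma_j$. Hence, for every $j$, every separated tuple and every Borel set $S\subset\R^6$,
\begin{align}\label{qpt}
\mathbb P\big(\text{all $q$ orbits stay in $D$ on $[0,T_1]$ and end in $S$}\big)\leq C|S|^q.
\end{align}

\emph{Step 4. The random force.} On the blocks $[lT_1,(l+1)T_1]$ with $0\leq l\leq N+2$, add to $E^0$ independent translated copies of $P_j+\theta$, where $j$ is uniform in $\{1,\dots,J\}$ and independent of $\theta$. Extend the result periodically to a force $E'$.

Let $S_l$ be the set of phase points at time $lT_1$ whose orbits stay in $D$ for the next $N$ blocks. By Step 2, $\mathbb E|S_l|\leq|D|e^{-2c_0N}$. So, with probability tending to one as $N\to\infty$,
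\begin{align}\label{Sl}
|S_l|\leq e^{-c_0N}\quad\text{for all }l.
\end{align}

For $t$ in block $l$ and $|x|\leq R_4$, let $A(t,x)$ be the set of $v$ with $|v|\leq V_1$ whose orbit lies in $D$ during the blocks $l+2,\dots,l+N+2$. If $|A(t,x)|\geq\kappa/2$, the tuples in $A(t,x)^q$ with mutual distances at least $\sigma$ have measure at least $(\kappa/4)^q$. Their orbits are separated at time $(l+2)T_1$, and lie in $S_{l+3}$ one block later. Neither their states at time $(l+2)T_1$ nor the set $S_{l+3}$ depends on block $l+2$. We condition on the other blocks, integrate \eqref{qpt} over the tuples, and apply Markov's inequality. This gives
\[
\mathbb P\big(|A(t,x)|\geq\kappa/2,\ |S_{l+3}|\leq e^{-c_0N}\big)\leq Ce^{-qc_0N}.
\]

In each block, take a net of mesh $c_1e^{-\lambda N}$ in the variables $(t,x)$, $|x|\leq R_4$. There are $O(Ne^{4\lambda N})$ net points in all. Since $qc_0>4\lambda$, for large $N$ some realization satisfies both \eqref{Sl} and $|A(t,x)|<\kappa/2$ at every net point.

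Finally, let $(t',x')$ be any point with $|x'|\leq R_4$, and let $(t,x)$ be a nearest net point in the same block. If $c_1$ is small, the orbits through $(t',x',v)$ and $(t,x,v)$, with $|v|\leq V_1$, remain within distance $\min\{1,R_1-R_0\}$ up to time $(l+N+3)T_1$. By \eqref{entry}, $|\Gamma(t',x')|\leq\kappa/2+|A(t,x)|\leq\kappa$.
\end{proof}

\section{Approximate solutions}

\subsection{Two types of backgrounds}
Let $\CT$ be a transport operator with characteristics $(X(s),V(s))$, and let $a\geq c$. The inverse of $\CT+a$ on bounded functions is
\[
\CR_ag(t,x,v)=\int_{-\infty}^te^{-\int_s^ta(s',X(s'),V(s'))\dd s'}g(s,X(s),V(s))\dd s.
\]
Our flows are locally Lipschitz and preserve volume. Hence distributional solutions are absolutely continuous along almost every characteristic, and have traces at each time.

Fix $K$ and $R$. A \emph{background} is a pair $(\CT,G)$ of one of the following two types. Each background has a \emph{defect} $\delta$, which we assume to be at most $1$.

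\emph{Type I.} Let $E\in\CF_R$ with $|E|\leq K$, and let $\rho_\infty=\eps\leq1$. The substitution
\begin{align}\label{scale}
F(t,x,v)=\eps H(\eps t,\eps x,v)
\end{align}
turns \eqref{B} into $\CT H=Q(H,H)$, with unit density at infinity, where
\[
\CT=\partial_t+v\cdot\nabla_x+\eps^{-1}E(t/\eps,x/\eps)\cdot\nabla_v.
\]
We define $G$ by two iterations:
\[
G_1=\CR_\nu(\nu M),\qquad G=\CR_{\nu_{G_1}}Q^+(G_1,G_1).
\]
In the new variables, $\tau_\eps$ becomes the time $\tau(t,x,v)$ spent in $|x|\leq\sqrt\eps$ by the backward characteristic, truncated at $1$. The defect is
\[
\delta=\eps+\sup_{t,x}\int\tau\jv^{-4}\dd v.
\]

\emph{Type II.} Let $E$ be given by \eqref{Eform}. The substitution $F(t,x,v)=H(t,x,v-U(t,x))$ turns \eqref{B} into $\CT H=Q(H,H)$, where
\[
\CT=\partial_t+(v+U)\cdot\nabla_x+(b-\nabla\phi-v\cdot\nabla U)\cdot\nabla_v.
\]
We take $G=e^{-\phi}M$, with the defect \eqref{d2}. We also admit the \emph{static} backgrounds, for which $U=b=0$ and $\phi=\phi(x)$ is merely bounded by $K$ in $W^{3,\infty}$ and supported in $\overline B_R$. The static background with $\phi=0$ is called \emph{free}, and its operator is $\CT_0=\partial_t+v\cdot\nabla_x$.

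A time translate of a background is a background with the same defect.

\begin{lem}\label{bg}
There is $\Lambda=\Lambda(K,R)\geq2$ such that every background has the following properties. Its flow preserves volume, $\CT=\CT_0$ for $|x|\geq R$, and $|\dot X|\leq\Lambda\nu(V)$. In type I the oscillation of $|V|^2$ is at most $\Lambda$, and in type II we have $|\dot V|\leq\Lambda\nu(V)$. Moreover,
\begin{align}\label{Gb}
2\Lambda^{-1}M\leq G\leq\Lambda M,\qquad |G-M|\leq\Lambda\jx^{-5}M.
\end{align}
In type I we also have
\begin{align}\label{res}
\|G-M\|_{L^1_v}\lesssim\frac{\eps^2}{|x|^2}+\delta^{1/4},\qquad |Q(G,G)-\CT G|\lesssim\delta^{1/16}(\nu M)^{1/2}e^{-c|x|}.
\end{align}
\end{lem}

\begin{proof}
Only the estimates of $G$ in type I need proof. By Lemma \ref{kin}(a), $M(V(s))$ is comparable to $M(v)$. The function $G_1$ is a weighted mean of $M$ along the characteristic, and $G$ is a weighted mean of $Q^+(G_1,G_1)/\nu_{G_1}$. So both are comparable to $M$.

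The velocity does not change until the backward characteristic meets $B_{\eps R}$, and by then $\int\nu\geq|x|-R$. Hence $|G_1-M|\lesssim e^{-|x|}M$, and $G_1=M$ unless the backward ray meets $B_{\eps R}$. In particular,
\[
\|G_1-M\|_{L^1_v}\lesssim\min\{1,\eps^2/|x|^2\}.
\]
Now
\[
r_1:=(\CT+\nu_{G_1})(G-G_1)=Q^+(G_1-M,G_1+M)-\nu_{G_1-M}G_1,
\]
so $|r_1|\lesssim\CK^+|G_1-M|$. This gives $|r_1|\lesssim e^{-|x|}\nu M$. By Lemma \ref{coll}(b), it also gives $|r_1|\lesssim\min\{1,\eps/|x|\}$. Integrating these two bounds along characteristics, we obtain
\begin{align}\label{GG}
|G-G_1|\lesssim e^{-c|x|}M,\qquad |G-G_1|\lesssim\sqrt\eps+\tau.
\end{align}
Their geometric mean yields $\|G-G_1\|_{L^1_v}\lesssim\delta^{1/4}$. Finally,
\[
|Q(G,G)-\CT G|=|Q^+(G-G_1,G+G_1)-\nu_{G-G_1}G|\lesssim\CK^+|G-G_1|.
\]
The last term is bounded both by $C\delta^{1/8}$ and by $Ce^{-c|x|}\nu M$, and we take the geometric mean again.
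\end{proof}

\subsection{Weighted transport estimates}
From now on $k=2+80\Lambda^2$ and $\CR=\CR_{\nu_G}$. Consider the weights
\[
m=(N^2+|v|^2)^{k/2},\qquad W=m\,(N+|t|)^a(N+|x|)^{a'},\qquad |a|,|a'|\leq5.
\]
If $N$ is fixed large enough, then along every characteristic
\begin{align}\label{W}
W|_t\leq2\,W|_s\exp\Big(\frac1{2\Lambda}\int_s^t\nu\Big),\qquad s\leq t.
\end{align}
Indeed, the last two factors of $W$ have logarithmic derivative $O(\nu/N)$. The same holds for $m$ in type II, while in type I the weight $m$ varies by a factor of at most $(1+\Lambda/N^2)^{k/2}$. It follows that
\begin{align}\label{W2}
W\CR_{\nu/\Lambda}(\nu W^{-1})\leq4\Lambda,\qquad W\CR_{\nu/\Lambda}(W^{-1}\mathbf 1_{t>t_0})\leq2(t-t_0)_+.
\end{align}
By Lemma \ref{coll}(c), there is $N_1$ such that
\begin{align}\label{tail}
\Lambda\CK^+(m^{-1})\leq\frac{\nu m^{-1}}{16\Lambda}\quad\text{for }|v|>N_1.
\end{align}
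Write $\CK_G^<=\mathbf 1_{|v|\leq N_1}\CK_G$ and $\CK_G^>=\CK_G-\CK_G^<$. Then $\CR\CK_G^>$ has norm at most $\frac14$ for the norm $\|Wf\|_{L^\infty}$. Therefore a solution of $f=\CR(\CK_Gf+g)$ with $Wf$ bounded satisfies
\begin{align}\label{Neu}
f=\sum_{l\geq0}(\CR\CK_G^>)^l\CR(\CK_G^<f+g),\qquad \|Wf\|_{L^\infty}\lesssim\|W\nu^{-1}(\CK_G^<f+g)\|_{L^\infty}.
\end{align}

We shall use two variants of \eqref{Neu}. For a static background, the Gaussian weight $m_g$ varies by a bounded factor along characteristics. After enlarging $N_1$, Lemma \ref{coll}(c) shows that the series also converges with $m_g$ in place of $m$. For the free background and $a'=0$, Minkowski's inequality allows us to replace the norm of $L^\infty_x$ by that of $L^2_x$, or by $|\cdot|_{(j)}$.

\begin{lem}\label{err}
The function $u_*=\CR(Q(G,G)-\CT G)$ satisfies $\|u_*\|_{\CN_0}\lesssim\delta^\alpha$, where $\alpha=\frac1{16}$ in type I and $\alpha=1$ in type II.
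\end{lem}

\begin{proof}
In type I we use \eqref{res} and \eqref{W2}. In type II we have $Q(G,G)=0$ and
\[
-\CT G=G\big(\partial_t\phi+\ell(U,b)\big),\qquad \ell(U,b):=U\cdot\nabla\phi+v\cdot b-v\cdot(v\cdot\nabla U).
\]
Let $\tilde U(t)=\int_{-\infty}^te^{s-t}U(s)\dd s$, so that $\partial_t\tilde U=U-\tilde U$, and define $\tilde b$ in the same way. Integration by parts gives $\|\tilde U\|_{C^2}+\|\tilde b\|_{C^1}\lesssim\delta$. Put $p=G\ell(\tilde U,\tilde b)$. Then $p$ and $\CT p+\CT G$ are $O(\delta\jv^4M)$ and are supported in $|x|\leq R$. Since $\CR\CT p=p-\CR(\nu_Gp)$, the claim follows from \eqref{W2}.
\end{proof}

\section{Uniform estimates for the linearized equation}

Throughout this section, $\chi\in C_c^\infty(\R^3_x)$ satisfies $0\leq\chi\leq1$ and $\chi=1$ on $B_{R+1}$.

\subsection{The equation without force}

\begin{lem}\label{far}
If $f\in\CX_\beta$ solves $(\CT_0+\CL)f=g$ on $t<t_1$, then
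\[
[f]_j\lesssim2^j[\nu^{-1}g]_j+4^j[\Pi g]_j,\qquad j\geq0.
\]
\end{lem}

\begin{proof}
We take the Fourier transform and restrict to $\xi\in A_j$. Let $f_1=\sum_l(\CR\CK^>)^l\CR g$, so that $[f_1]_j\lesssim[\nu^{-1}g]_j$, and let $f_2=f-f_1$. Then
\[
(\CT_0+\CL)f_1=g-\CK^<f_1,\qquad (\CT_0+\CL)f_2=\CK^<f_1.
\]
By \eqref{Neu}, $f_2=\sum_l(\CR\CK^>)^l\CR\CK^<f$. The Gaussian variant shows that $M^{-1/2}f_2$ is bounded in $L^\infty_tL^2(A_j\times\R^3)$. Since the semi-group decays exponentially on $A_j$, Duhamel's formula holds from $t=-\infty$.

If $j=0$, Proposition \ref{semi} bounds $w\|M^{-1/2}f_2\|_{L^2(A_0\times\R^3)}$ by $C[f_1]_0$. If $j\geq1$, we apply $\Pi$ to the equation for $f_1$ and find
\[
(\CT_0+\CL)(f_2+\Pi f_1)=(I-\Pi)\CK^<f_1+i\xi\cdot\big(v\Pi f_1-\Pi(vf_1)\big)+\Pi g.
\]
In Duhamel's formula the first term on the right gains a factor $|\xi|$ by Proposition \ref{semi}, and the second contains one. For $\beta=\gamma$ we also use
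\[
\int_0^te^{-a(t-s)}(1+s)^{-\gamma}\dd s\lesssim a^{-1}(1+t)^{-\gamma},\qquad a>0.
\]
Thus, for every $j$,
\[
\sup_tw\|M^{-1/2}f_2\|_{L^2(A_j\times\R^3)}\lesssim2^j[f_1]_j+4^j[\Pi g]_j.
\]
By the Cauchy--Schwarz inequality for the kernel of $\CK$, the left side controls $[\CK^<f_2]_j$. We conclude with \eqref{Neu}.
\end{proof}

\subsection{Compactness}
As the defect tends to zero, the linearized equation tends to
\begin{align}\label{lim}
(\CT_0-\nabla\phi\cdot\nabla_v)f+e^{-\phi}\CL f=0,\qquad \phi=\phi(x).
\end{align}

\begin{lem}\label{cpt}
Let $(\CT_n,G_n)$ be backgrounds of one type, with $\delta_n\to0$. In type I put $\phi=0$, and in type II assume that $\phi_n\to\phi(x)$ locally uniformly. Suppose that, on $t<0$,
\[
(\CT_n+\CL_{G_n})f_n=g_n,\qquad \jv^k|f_n|\lesssim1+|t|,\qquad \jv^{k-1}|g_n|\leq o(1)(1+|t|),
\]
and that $f_n\rightharpoonup f$ in distributions. Then $f$ solves \eqref{lim}. If $f=0$, then $\jv^kf_n\to0$ uniformly for $(t,x)$ in bounded sets.
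\end{lem}

\begin{proof}
For the last assertion it suffices to prove that $\CK_{G_n}f_n\to0$ locally uniformly, since we can then apply \eqref{Neu} with $a=-2$ and $a'=-1$. We denote by $\CR^{(n)}$ the operator $\CR$ of the $n$-th background.

\emph{Type I.} By \eqref{Gb}, \eqref{res} and \eqref{Car}, both $(\CK_{G_n}-\CK)f_n$ and $(\nu_{G_n}-\nu)f_n$ tend to zero in $L^1_{\rm loc}$. As $\CT_n=\CT_0$ for $|x|\geq\eps_nR$, the limit solves \eqref{lim} for $x\neq0$. Since $f$ is locally bounded, a cut-off at $|x|\sim r$ produces an error $O(r^2)$. So \eqref{lim} holds everywhere.

Let $f=0$. We apply Proposition \ref{avg} on $\{x\neq0\}$, and approximate the kernel of $\CK$ in $L^1$ by sums of products. This gives $\CK f_n\to0$ in $L^1_{\rm loc}$. The flows preserve volume, and they map bounded sets into uniformly bounded sets over bounded times. Hence $f_n=\CR^{(n)}(\CK_{G_n}f_n+g_n)\to0$ in $L^1_{\rm loc}$, and so does $\varrho_n=\|f_n\|_{L^1_v}$.

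By Lemma \ref{coll}(b), for bounded $t$,
\begin{align}\label{rho}
|f_n(t,x,v)|\lesssim\int_{-\infty}^te^{-c(t-s)}\big((1+|s|)\varrho_n(s,X_n(s))\big)^{1/2}\dd s+o(1).
\end{align}
If $|x|\geq\sqrt{\eps_n}$, then $X_n(s)=x-(t-s)v$ for all $v$ outside a cone of solid angle $O(\eps_n)$. We integrate \eqref{rho} over bounded $v$, and change variables from $v$ to $X_n(s)$ when $t-s$ lies in a compact subset of $(0,\infty)$. The omitted ranges of $s$ and $v$ contribute arbitrarily little to $\varrho_n$. So $\varrho_n\to0$ uniformly on bounded subsets of $\{|x|\geq\sqrt{\eps_n}\}$.

We insert this in \eqref{rho} once more, now for arbitrary bounded $(t,x,v)$, and obtain $|f_n|\lesssim\tau_n+o(1)$. Since $\delta_n\to0$, integration in $v$ shows that $\varrho_n\to0$ locally uniformly. Lemma \ref{coll}(b) finishes this case.

\emph{Type II.} On bounded sets, the flows are uniformly Lipschitz in time and bounded in $W^{2,\infty}$ with respect to the initial point. The time integrals of $U_n$, $\nabla U_n$ and $b_n$ tend to zero uniformly. Freezing the orbit on short time intervals, we see that every limit of the flows solves
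\[
\dot X=V,\qquad \dot V=-\nabla\phi(X).
\]
Thus the flows converge locally uniformly, together with their first derivatives in the initial point. For a test function $\zeta$, it follows that $(\CR^{(n)})^*\zeta$ converges in $L^1((1+|t|)\dd t\dd x\dd v)$. We may therefore pass to the limit in $f_n=\CR^{(n)}(e^{-\phi_n}\CK f_n+g_n)$, which gives \eqref{lim}.

Let $f=0$. Take points $(t_n,x_n)\to(t,x)$ at which this formula holds for almost every $v$. By Lemma \ref{coll}(b), it suffices to show that $f_n(t_n,x_n,\cdot)\rightharpoonup0$.

For the limit flow, $Y(s)=\partial X(s)/\partial v$ solves $\ddot Y=-\nabla^2\phi(X)Y$, with $Y(t)=0$ and $\dot Y(t)=I$. Hence $Y^{\mathsf T}\dot Y$ is symmetric and $\ker Y\cap\ker\dot Y=0$. So $\dot Y(s)$ maps $\ker Y(s)$ bijectively onto the orthogonal complement of the range of $Y(s)$. It follows that the zeros of $\det Y$ are isolated in $s$. Thus $\det Y\neq0$ on an open set of pairs $(s,v)$ of full measure.

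On a small box in this set, the maps $v\mapsto X_n(s)$ are diffeomorphisms for large $n$, and they converge in $C^1$, uniformly in $s$. For each fixed $v'$, the functions $\CK f_n(\cdot,\cdot,v')$ tend weak-$*$ to zero locally. By a change of variables, so do the functions $\CK f_n(s,X_n(s),v')$ of $(s,v)$ on the box. Subdividing the box and using equicontinuity in $v'$, we may replace $v'$ by $V_n(s)$. The other factors in Duhamel's formula converge locally uniformly, and the omitted sets contribute arbitrarily little. Hence $f_n(t_n,x_n,\cdot)\rightharpoonup0$.
\end{proof}

\subsection{A Liouville theorem}

\begin{lem}\label{Liou}
For a static background, every solution $f\in\CX_0$ of \eqref{lim} on $t<0$ is zero.
\end{lem}

\begin{proof}
Let $h=f/\sqrt{e^{-\phi}M}$, so that $(\CT_0-\nabla\phi\cdot\nabla_v+e^{-\phi}L)h=0$. The Gaussian variant of \eqref{Neu} gives $|h|\lesssim\jv^{-4}$. The function $g=(1-\chi)h$ solves
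\[
(\CT_0+L)g=S:=-(v\cdot\nabla\chi)h.
\]
The same variant shows that $\hat g\in L^\infty_tL^2(A_j\times\R^3)$ for each $j$. Therefore
\begin{align}\label{Duh}
\hat g(t)=\int_{-\infty}^te^{(t-s)B(\xi)}\hat S(s)\dd s.
\end{align}
In particular $|\hat g|_2\lesssim|\xi|^{-2}$ for $|\xi|\leq1$. So, for $\rho\leq1$,
\[
\|g_{\leq\rho}\|_{L^\infty_xL^2_v}\lesssim\rho,\qquad \|g_{>\rho}\|^2_{L^2_{x,v}}\lesssim\rho^{-1}.
\]

\emph{Step 1. Vanishing along a sequence of times.} Put $\psi=1-(1-\chi)^2$. The energy estimates are
\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|g_{>\rho}\|^2_{L^2_{x,v}}+c\|\IP g_{>\rho}\|^2_{L^2_{x,v}}&\leq\langle S,g_{>\rho}\rangle_{x,v},\\
\frac12\frac{\rm d}{{\rm d}t}\iint\psi h^2+c\iint\psi|\IP h|^2&\leq\frac12\iint(v\cdot\nabla\psi)h^2=-\langle S,g\rangle_{x,v}.
\end{align*}
The right sides add up to $-\langle S,g_{\leq\rho}\rangle_{x,v}=O(\rho)$. We integrate over $(-2\ell,-\ell)$ and take $\rho=\ell^{-1/2}$. For $\ell\geq1$ and any $r$, this gives
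\[
\int_{-2\ell}^{-\ell}\|\IP h\|^2_{L^2(B_r\times\R^3)}\dd t\leq C_r\sqrt\ell.
\]
Hence there are times $t_n\to-\infty$ with
\[
\int_{t_n-n}^{t_n}\|\IP h\|^2_{L^2(B_n\times\R^3)}\dd t\to0.
\]

Any weak limit of $f(t_n+\cdot)$ solves \eqref{lim} and has the form $(a_0+a_1\cdot v+a_2|v|^2)e^{-\phi}M$, with coefficients in $L^\infty_tL^{3,\infty}_x$. We compare powers of $v$ in \eqref{lim}. The cubic terms give $\nabla a_2=0$, so $a_2=0$. The quadratic terms show that $a_1$ is a rigid motion, so $a_1=0$. The linear terms then give $\nabla a_0=0$, so $a_0=0$. By Lemma \ref{cpt}, $h(t_n+\cdot)\to0$ locally uniformly.

\emph{Step 2. Time increments.} Fix $\ell>0$ and let $d(t)=h(t)-h(t-\ell)$. We have
\[
e^{rB}(e^{\ell B}-I)\hat S=-\int_0^\ell e^{(r+r')B}(L\hat S+iv\cdot\xi\hat S)\dd r'.
\]
For $|\xi|\leq1$, Proposition \ref{semi} bounds this in $L^2_v$ by $C_\ell(|\xi|e^{-c|\xi|^2r}+e^{-cr})|\nu\hat S|_2$. High frequencies decay exponentially. Since $S$ has compact support in $x$, formula \eqref{Duh} yields
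\[
\|d(t)\|_{L^2_{x,v}}\leq\|\chi d(t)\|_{L^2_{x,v}}+C_\ell\int_{-\infty}^t(1+t-s)^{-5/4}\|\nu S(s)\|_{L^2_{x,v}}\dd s.
\]
Thus $d\in L^\infty_tL^2_{x,v}$. By Step 1 and the bound $|h|\lesssim\jv^{-4}$, its norm tends to zero on the intervals $(t_n-1,t_n)$.

On the other hand, this norm is non-increasing. Indeed, $d$ solves the same equation as $h$, and $\int|v|d^2\dd v\lesssim\langle Ld,d\rangle+|d|_2^2$. For large $r$, the energy estimate with weight $e^{-\jx/r}$ therefore gives
\[
\frac{\rm d}{{\rm d}t}\iint e^{-\jx/r}d^2\leq\frac Cr\iint e^{-\jx/r}d^2,
\]
and we let $r\to\infty$. So $d=0$ for every $\ell$. Then $h$ is independent of time, and it vanishes by Step 1.
\end{proof}

\subsection{The uniform estimate}

\begin{thm}\label{lin}
There are $\delta_0,C_0>0$ such that the following holds for every background with $\delta\leq\delta_0$ and for $\beta\in\{0,\gamma\}$. Let $f_*\in\CN_\beta$, and let $g\in\CY_\beta$ with $\Pi g=0$. Then the equation $f=f_*+\CR(\CK_Gf+g)$ has a unique solution in $\CX_\beta$, and
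\[
\|f\|_{\CX_\beta}\leq C_0\big(\|f_*\|_{\CN_\beta}+\|g\|_{\CY_\beta}\big).
\]
The same holds on every half-line $t<t_1$.
\end{thm}

\begin{proof}
We replace $f$ by $f-f_*$ and put $e=\CK_Gf_*$. It then suffices to solve $(\CT+\CL_G)f=g+e$ with the bound
\begin{align}\label{apr}
\|f\|_{\CX_\beta}\lesssim\|g\|_{\CY_\beta}+\|\nu^{-1}e\|_{\CN_\beta}.
\end{align}
We first prove \eqref{apr} for solutions in $\CX_\beta$. Suppose that it fails. Then there are backgrounds of one type with $\delta_n\to0$, and solutions on $\R$ or on half-lines, such that $\|f_n\|_{\CX_\beta}=1$ while the right side of \eqref{apr} tends to zero.

\emph{Step 1. Bounded regions.} We claim that $w\jv^kf_n\to0$ uniformly on $|x|\leq r$, for each $r$. Otherwise, along a subsequence, its supremum over some set $(t_n-1,t_n)\times B_r\times\R^3$ stays above a positive constant. Put $\tilde f_n(t)=w(t_n)f_n(t_n+t)$ for $t<0$. Then
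\[
\jv^k\|\tilde f_n(t)\|_{Z_+}\leq\frac{w(t_n)}{w(t_n+t)}\leq1+|t|.
\]
The middle ratio tends to $1$ if $t_n\to+\infty$, and it is bounded if $t_n$ is bounded above. So a subsequence of $\tilde f_n$ converges weakly to an element of $\CX_0$. In type II we may also assume that $\phi_n(t_n+\cdot)$ converges to a static potential. By Lemmas \ref{cpt} and \ref{Liou}, the limit is zero and the convergence is locally uniform. This is a contradiction.

\emph{Step 2. The dyadic norms.} The function $f_n'=(1-\chi)f_n$ solves $(\CT_0+\CL)f_n'=g_n+e_n'$, where
\begin{align}\label{cut}
e_n'=(1-\chi)e_n-\chi g_n-(v\cdot\nabla\chi)f_n+(\CL-\CL_{G_n})f_n'.
\end{align}
By Step 1, \eqref{Gb} and Lemma \ref{coll}(a), we have $\|\nu^{-1}e_n'\|_{\CN_\beta}\to0$. Since $\Pi g_n=0$, Lemma \ref{far} gives
\[
[f_n']_j\leq o(1)\big(2^j2^{-j/2}+4^j2^{-3j/2}\big)=o(1)2^{j/2},
\]
uniformly in $j$. Also, $\|\chi f_n\|_{\CX_\beta}\to0$ by Step 1.

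\emph{Step 3. The supremum norm.} Take arbitrary points $(t_n,x_n)$. By Step 2 and \eqref{split}, the translates $w(t_n)f_n'(t_n+\cdot,x_n+\cdot)$ tend weakly to zero. Lemma \ref{cpt}, applied to the free background, makes this convergence locally uniform. Hence $w\jv^kf_n'\to0$ uniformly. Altogether $\|f_n\|_{\CX_\beta}\to0$, a contradiction. This proves \eqref{apr}, and with it uniqueness.

\emph{Step 4. Existence.} Suppose first that the sources vanish for $t<t_0$. By \eqref{W2} and \eqref{tail}, on a time interval of length $\ell$ the operator $\CR\CK_G$ has norm at most $\frac14+C\ell$ for $\|mf\|_{L^\infty}$. Proceeding step by step in time, we obtain a unique solution which vanishes for $t<t_0$ and has $mf$ bounded on bounded time intervals.

For the free background the same iteration works with $L^2_x\cap L^\infty_x$ in place of $L^\infty_x$. Applied to the equation for $(1-\chi)f$, whose source is given by \eqref{cut}, it shows that $f\in\CX_\beta$ on each half-line $t<t_1$. Now \eqref{apr} gives a bound independent of $t_1$. For general sources, we truncate at $t_0$ and take a weak limit as $t_0\to-\infty$.
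\end{proof}

\section{Existence and stability of time-periodic solutions}

\begin{prop}\label{nl}
There are $\delta_*,\sigma_*,\sigma>0$ such that the following holds for every background with smooth $\CT$ and $\delta\leq\delta_*$. The equation $\CT H=Q(H,H)$ has exactly one solution $H=G+u$ on $\R$ with $\|u\|_{\CX_0}\leq\sigma_*$. It is non-negative, has every time period of the background, and satisfies $\|u\|_{\CX_0}\lesssim\delta^\alpha$.

If $H_0\geq0$ and $\sigma_0:=\|\jx^4\jv^k(H_0-H(0))\|_{L^\infty}\leq\sigma$, then the Cauchy problem with datum $H_0$ has exactly one solution $H+d$ with $\|d\|_{\CX_\gamma}\leq\sigma_*$. It is non-negative, and $\|d\|_{\CX_\gamma}\lesssim\sigma_0$.
\end{prop}

\begin{proof}
The equation for $u$ is
\[
u=u_*+\CR\big(\CK_Gu+Q(u,u)\big).
\]
By Theorem \ref{lin}, \eqref{bil} and Lemma \ref{err}, it is solved by a contraction on a small fixed ball of $\CX_0$, and $\|u\|_{\CX_0}\lesssim\delta^\alpha$. A translate of $u$ by a period of the background is another solution in this ball, and hence equals $u$.

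For the Cauchy problem, let $d_*$ solve $(\CT+\nu_G)d_*=0$ for $t>0$, with datum $H_0-H(0)$, and let it vanish for $t<0$. By \eqref{W}, $\|d_*\|_{\CN_\gamma}\lesssim\sigma_0$. The equation
\[
d=d_*+\CR\big(\CK_Gd+Q(u,d)+Q(d,u)+Q(d,d)\big)
\]
is then solved by a contraction in $\CX_\gamma$.

It remains to prove non-negativity. Let $\tilde H=G+\tilde u$ be a solution on $t>t_0$, with $\tilde H(t_0)\geq0$ and $\jv^k|\tilde u|\leq2\sigma_*$. Then $\nu_{\tilde H}\geq\nu/\Lambda$, and the negative part of $\tilde H$ satisfies
\[
\tilde H_-\leq\CR_{\nu/\Lambda}\big(2Q^+(|\tilde H|,\tilde H_-)\mathbf 1_{t>t_0}\big).
\]
By \eqref{W2}, \eqref{tail} and Lemma \ref{coll}(a), on $(t_0,t_0+\ell)$ we get
\[
\|m\tilde H_-\|_{L^\infty}\leq\big(\tfrac14+C\sigma_*+C\ell\big)\|m\tilde H_-\|_{L^\infty}.
\]
So $\tilde H\geq0$ on a fixed short interval, and by repetition for all $t>t_0$. This applies to $H+d$.

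To treat $H$, replace $u_*$ by $\CR(\mathbf 1_{t>-n}(Q(G,G)-\CT G))$. For $t>-n$ this is $u_*$ minus the damped transport of $u_*(-n)$, so it obeys the same bound by \eqref{W}. We obtain solutions $H^n=G+u^n\geq0$ on $t>-n$, with $H^n(-n)=G(-n)$ and $\|u^n\|_{\CX_0}\leq\sigma_*$. Take a weak-$*$ limit along a subsequence. In the original variables, these are bounded solutions of \eqref{B} with one fixed smooth force. By Proposition \ref{avg} their velocity averages converge strongly, so the collision terms converge in distributions. The limit is a non-negative solution in the uniqueness class, and therefore equals $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\mu_0=\delta_*$. By Lemma \ref{kin}(c), the type I background has defect at most $\delta_*$ for all small $\eps=\rho_\infty$. We apply Proposition \ref{nl} and undo the scaling \eqref{scale}. Since $Z_+\subset L^{3,\infty}\cap L^\infty$ and \eqref{Gb} holds, we obtain a stable solution. If $E$ is independent of time, every positive number is a period, so the solution is stationary.

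If $\mu(E)=0$, the defect tends to zero with $\eps$, so $H-G\to0$ uniformly. For $v\notin\Gamma_E(t,x)$, the definition of $G_1$ gives $G_1(\eps t,\eps x,v)\to M(V_-(t,x,v))$. At the same points $G-G_1\to0$, by \eqref{GG}. Dominated convergence proves \eqref{free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal G_R$ be the set of $E\in\CF_R$ such that $\mu(E)<\mu_0(K,R)$ for some $K>\|E\|_{L^\infty}$. It is open by Lemma \ref{kin}(b) and dense by Proposition \ref{dense}. Theorem \ref{T2} applies to each of its elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{nl} to the type II background, for which $\alpha=1$. The velocity shift $U$ is bounded and vanishes for $|x|\geq R$, so it changes the norms in Definition \ref{def} only by constant factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(i) Take
\[
U=\nabla\psi(t/T,x),\qquad \phi=\phi_0+\tfrac12\overline{|\nabla\psi|^2},\qquad b=e(t/T,x)-U\cdot\nabla U+\nabla\phi.
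\]
Both $U$ and $b$ have mean zero over a period, so $\delta=O(T)$.

(ii) Take $U=b=0$ and $\phi=\varphi(t/T,x)$. Then $\delta=O(1/T)$.

(iii) For a cyclic permutation $(i,j,l)$ of $(1,2,3)$ and $\theta=\pm x_j$, consider the orthonormal frame
\[
Y_1=\cos\theta\,\mathbf e_j+\sin\theta\,\mathbf e_i,\qquad Y_2=-\sin\theta\,\mathbf e_j+\cos\theta\,\mathbf e_i,\qquad Y_3=\mathbf e_l.
\]
For any scalar function $a$, a direct calculation gives
\[
\sum_{p=1}^3(aY_p)\cdot\nabla(aY_p)=\pm a^2\mathbf e_i+\tfrac12\nabla a^2.
\]
Choose $A>\|E\|_{L^\infty}$, and choose $\zeta\in C_c^\infty(B_R)$ equal to $1$ on the support of $E$. Take $a=\zeta\sqrt{A\pm E_i}$. The six frames provide smooth $T$-periodic fields $U_1,\dots,U_{18}$ with
\[
\frac12\sum_{p=1}^{18}U_p\cdot\nabla U_p=E+\nabla\phi,\qquad \phi=\tfrac32A\zeta^2.
\]
Let $\mathsf S_J$ be the truncation of the Fourier series in time at order $J$. For an integer $n$, put
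\[
U=\sum_{p=1}^{18}U_p\cos\frac{2\pi pnt}{T},\qquad E'=E+\partial_tU-\mathsf S_J\partial_tU.
\]
Then $E'$ has the prescribed Fourier coefficients. It is of the form \eqref{Eform}, with
\[
b=\frac12\sum_pU_p\cdot\nabla U_p-U\cdot\nabla U-\mathsf S_J\partial_tU.
\]
The last term tends to zero in every $C^r$ norm as $n\to\infty$. The rest of $b$, like $U$, is a finite sum of fixed smooth functions multiplied by cosines of frequency at least $2\pi n/T$. Hence the bound $K$ is independent of $n$, and $\delta\to0$. Theorem \ref{T3} applies for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005), 108--152.

\bibitem{A} K. Asano, Almost transversality theorem in the classical dynamical system, \emph{J. Math. Kyoto Univ.} 34 (1994), 87--94.

\bibitem{Ca} R. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.

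\bibitem{De} N. Deguchi, Stability analysis of time-periodic solutions to the Navier--Stokes--Fourier system in 3D whole space, arXiv:2601.00034.

\bibitem{DL} R. DiPerna and P.-L. Lions, Global weak solutions of Vlasov--Maxwell systems, \emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.

\bibitem{DHWY} R.-J. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 375--424.

\bibitem{DN} R.-J. Duan and J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339.

\bibitem{DNY} R.-J. Duan, J. Ni and T. Yang, Time-periodic solutions of the Vlasov--Poisson--Boltzmann system with a general external force in $\R^3$, arXiv:2608.05637.

\bibitem{DUYZ} R.-J. Duan, S. Ukai, T. Yang and H. Zhao, Optimal decay estimates on the linearized Boltzmann equation with time dependent force and their applications, \emph{Comm. Math. Phys.} 277 (2008), 189--236.

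\bibitem{EP} R. Ellis and M. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, \emph{J. Math. Pures Appl.} 54 (1975), 125--156.

\bibitem{GM} A. Gaponov and M. Miller, Potential wells for charged particles in a high-frequency electromagnetic field, \emph{Soviet Phys. JETP} 7 (1958), 168--169.

\bibitem{Gl} R. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, Philadelphia, 1996.

\bibitem{GMM} M. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{G} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{HJ} L.-B. He and J. Ji, Nonlinear stability of time-periodic Maxwell--Boltzmann distributions for the Boltzmann equation, arXiv:2612.21968.

\bibitem{Kim} C. Kim, Boltzmann equation with a large potential in a periodic box, \emph{Comm. Partial Differential Equations} 39 (2014), 1393--1423.

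\bibitem{KL} J.-I. Kim and D. Lee, On the large amplitude solution of the Boltzmann equation with large external potential and boundary effects, arXiv:2409.16814.

\bibitem{Kuo} H.-W. Kuo, Equilibrating effect of Maxwell-type boundary condition in highly rarefied gas, arXiv:1505.02071.

\bibitem{LL} L. Landau and E. Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon Press, Oxford, 1976.

\bibitem{LLZZ} Y. Lei, S. Liu, J. Zhang and H. Zhao, Time-periodic solutions of the Boltzmann equation with soft potentials in $\R^3$, arXiv:2607.04618.

\bibitem{Lo} C. Lobry, Controllability of nonlinear systems on compact manifolds, \emph{SIAM J. Control} 12 (1974), 1--4.

\bibitem{S} J. Serrin, A note on the existence of periodic solutions of the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 3 (1959), 120--122.

\bibitem{U} S. Ukai, Time-periodic solutions of the Boltzmann equation, \emph{Discrete Contin. Dyn. Syst.} 14 (2006), 579--596.

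\bibitem{UY} S. Ukai and T. Yang, The Boltzmann equation in the space $L^2\cap L^\infty_\beta$: global and time-periodic solutions, \emph{Anal. Appl.} 4 (2006), 263--310.

\bibitem{V} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, \emph{J. Math. Anal. Appl.} 30 (1970), 264--279.

\bibitem{WW} G. Wang and Y. Wang, Global stability of Boltzmann equation with large external potential for a class of large oscillation data, arXiv:1811.06153.

\end{thebibliography}
\end{document}
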